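\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}

\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill$\Box$\par\medskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ch}{\mathrm{ch}\,}
\newcommand{\low}{\mathrm{low}}

\begin{document}
\begin{center}
{\LARGE Quantization Commutes with Reduction\\[1mm]
on Noncommutative Projective Spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A formula is given for the multiplicities of the irreducible
representations of a connected reductive group, or of a quantum group,
in a noetherian connected graded algebra of finite global dimension.
They are supported on the cone over a convex rational polytope and are
quasi-polynomial on the closed cones of a finite subdivision. This is
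the numerical form of the Guillemin--Sternberg conjecture for
noncommutative projective spaces. In particular, the Hilbert series of
the invariants of a noetherian Artin--Schelter regular algebra is either
$1$ or a rational function of negative degree.
\end{abstract}

\section{Introduction}
When a connected reductive group $G$ acts linearly on a polynomial ring
$A$, the multiplicity $m(\mu,n)$ of the irreducible representation
$V_\mu$ in $A_n$ behaves very regularly. By work of D.~Mumford and
M.~Brion [N, Br] the quotients $\mu/n$ with $m(\mu,n)\neq0$ are the
rational points of a convex polytope. The principle of V.~Guillemin and
S.~Sternberg that quantization commutes with reduction [GS], in the form
proved by E.~Meinrenken and R.~Sjamaar [MS], identifies $m(\mu,n)$ with
a Riemann--Roch number. Hence $m$ is piecewise quasi-polynomial, with no
exceptions in low degrees or near the walls. For $\mu=0$ this is a bound
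on the degree of the Hilbert series of $A^G$, cf.~[Ke, Kn].

In noncommutative geometry the polynomial ring is replaced by a
noetherian Artin--Schelter regular algebra. The invariant theory of
these algebras has been developed mainly for finite groups and
semisimple Hopf algebras [Ki, KWZ]. For groups of positive dimension one
knows that $A^G$ is finitely generated [DL], that its Hilbert series is
rational provided the character of $A$ has a suitable denominator [DD],
and that it is Cohen--Macaulay for certain $A$ [NHR]. We know of no
version of the above theorems, apart from the case in which $A$ has the
character of a polynomial ring.

Here we prove them for \emph{every} noetherian connected graded algebra
$A\neq\C$ of finite global dimension and every action of a connected
reductive group or of a quantum group $U_q(\mathfrak g)$. Our main
result, Proposition~\ref{main}, states that the points $\mu/n$ with
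$m(\mu,n)\neq0$ are the rational points of a convex rational polytope,
and that the cone over it is a finite union of closed cones on each of
which $m$ is an explicit quasi-polynomial. If $A^G\neq\C$, then
$\dim A_n^G$ is therefore a quasi-polynomial for all $n\ge0$. The
algebra need not be a domain or a deformation of a commutative one. The
result concerns dimensions: we do not prove the vanishing of individual
cohomology groups known in the commutative case [T].

A simple example beyond the classical theory is the enveloping algebra
$A$ of the Lie superalgebra $V_d\oplus V_{2d}$ for $G=SL(2,\C)$. Its odd
part consists of the binary forms of degree $d$, their bracket is their
product, and $V_{2d}$ is central. This algebra is noetherian of finite
global dimension, cf.~[AL], and the inverse of its character is
$$
 \prod_{j=0}^{d}(1-tx^{d-2j})\prod_{j=0}^{d-1}(1-t^2x^{2d-2-4j}).
$$
For $d\ge2$ the exponents in the second product are not the weights of
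any representation.

As in the work of P.-E.~Paradan [P] and of A.~Szenes and M.~Vergne [SV],
we write the character as a main term plus terms supported in
half-spaces. The latter are removed by an inequality which is
classically read off from the tangent space to a $G$-orbit. There are no
orbits in our situation, and we obtain the inequality from divided
differences instead.

Section~\ref{c} contains notation and the factorization of the
character. In Sections~\ref{p} and~\ref{w} we derive the decomposition
and the inequality. Section~\ref{f} provides a substitute for the fixed
locus of a one-parameter subgroup. It is used in the last section to
treat the case of equality and to complete the proof.

\section{Characters}\label{c}
Let $G$ be a connected complex reductive group with maximal torus $T$,
character lattice $\mathbf P$, positive roots $R^+$ and Weyl group $W$.
On $\mathfrak a:=\mathbf P\otimes\mathbb R$ we fix a $W$-invariant inner
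product which is rational on $\mathbf P$. Put
$\Lambda:=\mathbf P\oplus\Z$ and call $n$ the degree of $(\mu,n)$. We
write functions $u:\Lambda\to\C$ as formal sums $\sum u(\nu)x^\nu$ and
set $t:=x^{(0,1)}$. They form a module over the group algebra
$\C[\Lambda]$, whose counit we denote by $\varepsilon$. A function on a
lattice is a quasi-polynomial if it is polynomial on each coset of some
sublattice of finite index.

From now on $A=\C\oplus A_1\oplus A_2\oplus\cdots\neq\C$ is a left and
right noetherian graded algebra of finite global dimension. We assume
that $G$ acts rationally on $A$ by graded automorphisms. Alternatively,
$G$ is semisimple and simply connected, $q\in\C^\times$ is not a root of
unity, and $A$ is a $U_q(\mathfrak g)$-module algebra in which each
$A_n$ is a submodule of type~$1$. In that case modules over a standard
Levi subgroup $L$ are to be read as $U_q(\mathfrak l)$-modules. We only
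use complete reducibility and Weyl's character formula, which hold in
both settings [J].

The character of a $\Lambda$-graded space $M$ is
$\ch M:=\sum(\dim M_\nu)x^\nu$. By Weyl's formula we have for dominant
$\mu$
\begin{equation}\label{weyl}
 m(\mu,n)=(\Delta\,\ch A)(\mu,n),\qquad
 \Delta:=\prod_{\alpha\in R^+}(1-x^{-\alpha}).
\end{equation}

\begin{prop}\label{fact}
There is a finite nonempty $W$-invariant family of monomials
$y_j=\zeta_jx^{\phi_j}$, $j\in J$, with roots of unity $\zeta_j$ and
vectors $\phi_j\in\Lambda$ of positive degree, such that
$$
 \ch A=1/D_J,\qquad\mbox{where}\quad D_S:=\prod_{j\in S}(1-y_j).
$$
For every finitely generated $\Lambda$-graded $A$-module $M$ one has
$D_J\,\ch M\in\C[\Lambda]$.
\end{prop}
\begin{pf}
The module $M$ has a finite resolution by finitely generated graded free
modules, so $\ch M\in\Z[\Lambda]\,\ch A$. Taking $M=\C$ gives
$D\,\ch A=1$ with $D\in1+t\,\Z[\mathbf P][t]$. A noetherian connected
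graded algebra satisfies $\limsup(\dim A_n)^{1/n}\le1$ [SZ]. Hence at
each point of the compact torus in $T$ the polynomial $D$ has no zeros
with $|t|<1$. By Jensen's formula the mean of $\log|D|$ over the compact
torus dual to $\Lambda$ is zero.

By D.~Boyd's theorem [Bo] an integral Laurent polynomial with this
property is a unit times a product of cyclotomic polynomials in
monomials. So $D$ is a unit times a product of factors $1-\zeta x^\phi$
with $\zeta$ a root of unity and $\phi$ primitive of degree $\ge0$.
Since $D\equiv1$ modulo $t$, no factor has degree $0$ and the unit is
$1$. This factorization is unique, hence $W$-invariant.
\end{pf}

Fractions with denominator $D_S$ are always expanded in powers of $t$.
We write $\phi_j=n_j(\beta_j,1)$ with $n_j\ge1$ and
$\beta_j\in\mathfrak a$, and denote by $[S]$ the convex hull of the
$\beta_j$, $j\in S$.

\section{The partition function}\label{p}
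The group $G$ plays no role in this section. For independent variables
$Y_j$ put
$$
 P_j^+:=\sum_{a\ge0}Y_j^a,\qquad P_j^-:=-\sum_{a<0}Y_j^a,\qquad
 \delta_j:=P_j^+-P_j^-=\sum_{a\in\Z}Y_j^a,
$$
and let $P_S^\pm,\delta_S$ be the products over $j\in S$. We call a
formal sum in the $Y_j$ summable if its support meets every fibre of
$a\mapsto\sum a_j\phi_j$ in a finite set. The substitution
$Y_j\mapsto y_j$ then turns it into a function on $\Lambda$, for which
we keep the same symbol. For $I\subset J$ and a rational point
$\gamma\in\mathfrak a$ define
$$
 Q^I_\gamma:=\sum_{S\subset I,\ \gamma\in[S]}\delta_S\,P^-_{I\setminus S}.
$$

\begin{prop}\label{Q}
The sum $Q^I_\gamma$ is summable and has the following properties.
\begin{enumerate}
\item[(i)] If $H\subset J$ consists of all $j$ for which $\beta_j$ lies
in a given open half-space containing $\gamma$, then $D_HQ^I_\gamma=0$.
\item[(ii)] If $\nu\in\Lambda$ is a positive multiple of $(\gamma,1)$,
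then $(1-x^{N\nu})^hQ^I_\gamma=0$ for some $N,h\ge1$.
\end{enumerate}
\end{prop}
\begin{pf}
Let $a\in\Z^I$ and $I_a:=\{j\mid a_j\ge0\}$, and let $C_S$ be the cone
spanned by the $\phi_j$, $j\in S$. The coefficient of $Y^a$ is the value
at $(\gamma,1)$ of
$$
 \sum_{I_a\subset S\subset I}(-1)^{|I\setminus S|}\,\mathbf 1_{C_S}.
$$
If every cone is replaced by its dual, this becomes up to sign the
indicator function of the set of linear forms $\ell$ with
$\ell(\phi_j)\ge0$ on $I_a$ and $\ell(\phi_j)<0$ on $I\setminus I_a$.
Duality preserves linear relations between indicator functions of closed
convex cones [Ba, Section~IV.1]. So if the coefficient is nonzero, such
an $\ell$ exists. After adding a small multiple of the degree all
inequalities are strict. Then
$\ell(\sum b_j\phi_j)=\sum|b_j||\ell(\phi_j)|$ whenever $I_b=I_a$, which
proves summability.

Since $(1-Y_j)\delta_j=0$, we have $D_HQ^I_\gamma=0$ as soon as $H$
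meets every $S\subset I$ with $\gamma\in[S]$. This gives (i). Now let
$z$ be a common zero of the annihilator of $Q^I_\gamma$ in
$\C[\Lambda]$ and $S:=\{j\in I\mid y_j(z)=1\}$. Then $D_{I\setminus S}$
is not in the annihilator, so $\gamma\in[S]$. Thus a multiple of $\nu$
is an integral combination of the $\phi_j$, $j\in S$, and
$x^{N\nu}(z)=1$ for some $N$ independent of $z$. The Nullstellensatz
yields (ii).
\end{pf}

Fix a rational point $\xi$. We call $\gamma\neq\xi$ \emph{critical} for
$I$ if it is the point nearest to $\xi$ in $[S]$ for some nonempty
$S\subset I$. Such points are rational. To each of them we attach
$$
 \lambda:=\gamma-\xi,\qquad c:=\langle\lambda,\gamma\rangle,\qquad
 \ell(\mu,n):=\langle\lambda,\mu\rangle-cn,
$$
and we call $\ell(\nu)$ the \emph{level} of $\nu$. Note that
$\ell(\xi,1)=-|\lambda|^2<0$. Split $I=I_+\cup I_0\cup I_-$ according to
the sign of $\ell(\phi_j)$ and put
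$$
 \eta:=\sum_{j\in I_-}|\ell(\phi_j)|,\qquad
 F_\gamma:=Q^{I_0}_\gamma\,P^+_{I_+}P^-_{I_-}.
$$
The factor $Q^{I_0}_\gamma$ is supported in level $0$. The product of
the other two is supported in levels $\ge\eta$ and has finitely many
terms in each level. In particular, $F_\gamma$ is summable.

The next formula is a version of Paradan's decomposition [P, SV]. It
imitates the Kirwan--Ness stratification [Kw, N].

\begin{prop}\label{dec}
We have
$\displaystyle 1/D_I=Q^I_\xi+P^-_I+\sum_{\gamma\ \mathrm{critical}}F_\gamma$.
\end{prop}
\begin{pf}
Expand $P_I^+=\sum_{S\subset I}\delta_SP^-_{I\setminus S}$. The empty
set contributes $P_I^-$ and the sets with $\xi\in[S]$ contribute
$Q^I_\xi$. A critical point $\gamma$ is the point of $[S]$ nearest to
$\xi$ if and only if $S\subset I_0\cup I_+$ and $\gamma\in[S\cap I_0]$.
Summing over these $S$ gives $F_\gamma$.
\end{pf}

\section{The Weyl denominator}\label{w}
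Now let $I=J$, let $\xi$ be dominant, and let $\gamma$ be critical.
Factor $\Delta=\Delta_+\Delta_0\Delta_-$ according to the sign of
$\langle\lambda,\alpha\rangle$ and set
$$
 r:=\sum_{\alpha\in R^+,\ \langle\lambda,\alpha\rangle>0}
 \langle\lambda,\alpha\rangle,\qquad
 Q':=\Delta_0\,Q^{J_0}_\gamma.
$$
Then $\Delta F_\gamma$ is supported in levels $\ge\eta-r$, and it
vanishes if $Q'=0$.

To compare $\eta$ with $r$ we use the divided differences
$$
 \partial_i:=(1-x^{-\alpha_i})^{-1}(s_i-1)
$$
attached to the simple roots. They preserve $\C[\Lambda]$. Any product
of them has the form $\sum_{v\in W}c_vv$ with rational functions $c_v$
such that
\begin{equation}\label{poles}
 \Delta c_v\in\C[\mathbf P],\qquad
 c_v+c_{s_\alpha v}\mbox{ has no pole along }x^\alpha=1
 \quad(\alpha\in R^+).
\end{equation}
This is well known [KK, GKV] and follows by induction. Indeed, left
multiplication by $\partial_i$ replaces $c_v$ by
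$b_v/(1-x^{-\alpha_i})$, where $b_v:=s_i(c_{s_iv})-c_v$. The conditions
for $\alpha\neq\alpha_i$ are inherited. Along $x^{\alpha_i}=1$ the
function $b_v=s_i(c_{s_iv}+c_v)-(s_ic_v+c_v)$ is regular and
$b_v+b_{s_iv}=b_v-s_ib_v$ vanishes.

\begin{prop}\label{ineq}
If $Q'\neq0$, then $\eta\ge r$. If moreover $\eta=r$, there is an
$f\in\C[\Lambda]$ such that $fQ'=Q'$, and $f\Delta Q^J_{\xi'}=0$ for all
dominant rational $\xi'$ with $\langle\lambda,\xi'\rangle<c$.
\end{prop}
\begin{pf}
For $\kappa\in W\lambda$ put
$$
 \Pi_\kappa:=\prod_{j\in J,\ \langle\kappa,\beta_j\rangle<c}(1-y_j).
$$
Then $\Pi_\lambda=D_{J_-}$, and $v\Pi_\kappa=\Pi_{v\kappa}$ because the
family $(y_j)$ is $W$-invariant. Let $\lambda^-\in W\lambda$ be
antidominant and let $w=s_{i_1}\cdots s_{i_k}$ be a reduced expression
of the shortest element with $w\lambda^-=\lambda$. A positive root
$\alpha$ satisfies $w^{-1}\alpha<0$ exactly when
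$\langle\lambda,\alpha\rangle>0$. Therefore
$$
 \partial_{i_1}\cdots\partial_{i_k}=\Delta_+^{-1}w+\sum_{v<w}c_vv
$$
with respect to the Bruhat order. For
$f:=\partial_{i_1}\cdots\partial_{i_k}\Pi_{\lambda^-}\in\C[\Lambda]$ we
obtain
\begin{equation}\label{f}
 \Delta f=\Delta_0\Delta_-\Pi_\lambda+
 \sum_{v<w}(\Delta c_v)\,\Pi_{v\lambda^-},
\end{equation}
where all factors lie in $\C[\Lambda]$ by (\ref{poles}).

Let $v<w$ and $\kappa:=v\lambda^-$. Then $\lambda-\kappa$ is a nonzero
nonnegative combination of positive roots, and $|\kappa|=|\lambda|$.
Since $\xi$ is dominant,
$$
 \langle\kappa,\gamma\rangle
 =\langle\kappa,\xi\rangle+\langle\kappa,\lambda\rangle
 <\langle\lambda,\xi\rangle+\langle\lambda,\lambda\rangle=c.
$$
So $\Pi_\kappa Q^{J_0}_\gamma=0$ by Proposition~\ref{Q}(i), and
(\ref{f}) gives $\Delta_-\Delta_+fQ'=\Delta_-\Pi_\lambda Q'$.

For a nonzero function supported in finitely many levels, call the
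difference of the highest and the lowest level its width. Multiplication
by $1-\zeta x^\phi$ with $\ell(\phi)\neq0$ is injective on such
functions and adds $|\ell(\phi)|$ to the width. We may thus cancel
$\Delta_-$ and get
$$
 \Delta_+\,fQ'=\Pi_\lambda\,Q'.
$$
The right hand side is nonzero of width $\eta$. Hence $fQ'$ is nonzero
of width $\eta-r$, and so $\eta\ge r$.

If $\eta=r$, then $fQ'$ lies in a single level, and comparing the
highest levels gives $fQ'=Q'$. Finally, for $\xi'$ as in the statement
we have $\langle v\lambda^-,\xi'\rangle\le\langle\lambda,\xi'\rangle<c$
for all $v\le w$. So every term of (\ref{f}) annihilates $Q^J_{\xi'}$.
\end{pf}

\begin{cor}\label{formula}
For dominant $\mu\in\mathbf P$ and $n\ge1$ we have
$m(\mu,n)=(\Delta Q^J_{\mu/n})(\mu,n)$.
\end{cor}
\begin{pf}
Insert Proposition~\ref{dec} with $\xi=\mu/n$ into (\ref{weyl}). The
term $\Delta P_J^-$ is supported in negative degrees. Each nonzero
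$\Delta F_\gamma$ is supported in levels $\ge0$, whereas
$\ell(\mu,n)=-n|\lambda|^2<0$.
\end{pf}

\section{The fixed locus}\label{f}
In the commutative case $1/D_{J_0}$ is the character of the coordinate
ring of the fixed locus of a one-parameter subgroup. The following
weaker statement holds in general.

\begin{prop}\label{fixed}
Let $\lambda\in\mathfrak a$ and $c$ be rational, let $L\supset T$ be the
Levi subgroup whose roots are orthogonal to $\lambda$, and put
$J_0:=\{j\mid\langle\lambda,\beta_j\rangle=c\}$. Then there are finitely
many $p_i\in\C[\Lambda]$ with $\sum(-1)^ip_i=1$ such that each
$p_i/D_{J_0}$ is the character of a graded $L$-module.
\end{prop}

The proof uses complexes analogous to Koszul resolutions of attracting
subspaces. They are built by truncation with respect to weights, a
device familiar from [H].\medskip

\begin{pf}
By $W$-invariance we may assume that $\lambda$ is dominant. For real $s$
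put $\ell_s(\mu,n):=\langle\lambda,\mu\rangle-sn$. The levels of a
graded $L$-module with respect to $\ell_s$ are submodules.

We consider $L$-equivariant complexes of graded free modules
$K=A\otimes N$ with $\dim N<\infty$. The word degree always refers to
the internal degree, and $N=\C\otimes_AK$ carries the induced
differential. We require that $N=\C\oplus N_{>0}$, where $\C$ is the
trivial module in degree $0$ and cohomological degree $0$, and $N_{>0}$
lies in positive degrees. Call $K$ \emph{standard at $s$} if
\begin{enumerate}
\item[(a)] $\ell_s<0$ on $N_{>0}$;
\item[(b)] the part $N_\low$ of $N$ on which $\ell_s$ is minimal lies in
the top degree of $N$ and has zero differential;
\item[(c)] $\ell_s\ge0$ on the cohomology $H(K)$.
\end{enumerate}

Suppose first that $K$ is standard at $c$. Split
$J=J_+\cup J_0\cup J_-$ by the sign of $\ell_c(\phi_j)$, and let $\chi$
denote the alternating sum of characters. Then
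$$
 \chi(N)/D_{J_-}=D_{J_0}D_{J_+}\,\chi(H(K)).
$$
The left hand side is $1$ plus terms of negative level, and the right
hand side has no terms of negative level. So both equal $1$. If $M_i$ is
the part of $H^i(K)$ of level $0$, it follows that
$\sum(-1)^i\ch M_i=1/D_{J_0}$. Up to a unit, $p_i:=D_{J_0}\ch M_i$ is
the component of $D_J\,\ch H^i(K)$ in the lowest level of $D_J$. It lies
in $\C[\Lambda]$ by Proposition~\ref{fact}, and the claim follows.

It remains to find a standard complex at every real number. Since $A$ is
finitely generated, $K=A$ is standard at all $s\ll0$. Conditions (a) and
(b) persist when $s$ increases. Suppose that $K$ is standard at $s$ but
at no larger number. We shall construct $K'=A\otimes N'$ which is
standard on an interval $(s,s+\epsilon]$. The top degree of $N'$ will
exceed that of $N$, but not that of the finite-dimensional space
$E:=\mathrm{Tor}^A(\C,\C)$. Hence finitely many such steps cover the
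real line. Levels now refer to $\ell_s$.

\emph{Construction.} Put $K_0:=K$. Given $K_{n-1}$ with cohomology in
levels $\ge0$, let $U_n$ be the part of $H(K_{n-1})$ of level $0$ and
degree $n$. An equivariant choice of cocycles defines a map
$A\otimes U_n\to K_{n-1}$. It extends to $K\otimes U_n$, because
$(K/A)\otimes U_n$ is a bounded complex of free modules generated in
negative levels, where $K_{n-1}$ is acyclic. Let $K_n$ be the cone of
the extension. Its cohomology again lies in levels $\ge0$. It is
unchanged in degrees $<n$ and vanishes in level $0$ and degree $n$. The
union of the $K_n$ is a complex
$$
 K'=A\otimes N\otimes U,\qquad U:=\C\oplus\bigoplus_{n\ge1}U_n[1],
$$
and the kernel of the projection $K'\to\C$ onto degree $0$ has
cohomology only in positive levels.

\emph{Finiteness.} For any complex $M$ the cohomology of
$\C\otimes^{\mathbb L}_AM$ is a subquotient of $E\otimes H(M)$, as one
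sees from the minimal resolution of the right module $\C$. Applying this
to the above kernel, we find that the part of $H(N\otimes U)$ of lowest
level is isomorphic to that of $E$.

The part of $N\otimes U$ of lowest level is $N_\low\otimes U$. The
differential vanishes on it by (b), since the degree of
$N_\low\otimes U_n$ exceeds all degrees in the summands of $N\otimes U$
attached earlier. Thus $N_\low\otimes U$ embeds into $E$. So
$N':=N\otimes U$ is finite-dimensional and its top degree is at most
that of $E$. For $s'>s$ the form $\ell_{s'}$ is minimal exactly on the
product of $N_\low$ with the top degree part of $U$. Hence (a) and (b)
hold for $K'$ at all $s'>s$.

\emph{Condition (c).} The module $M:=\bigoplus_iH^i(K')$ is finitely
generated. Write $\ch M=p/D_S$ with $p\in\C[\Lambda]$ and $S\subset J$
minimal. Suppose that $S\neq\emptyset$. Let $\sigma$ be the minimum of
$\langle\lambda,\beta_j\rangle$ on $S$, attained on $S_0\subset S$. Then
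$\ell_\sigma$ is bounded below on $M$. Moreover, it is constant on an
infinite-dimensional graded subspace, for otherwise
$D_{S\setminus S_0}\ch M=p/D_{S_0}$ would lie in $\C[\Lambda]$. As
$\ell_s\ge0$ on this subspace, $\sigma\ge s$.

Assume that $\sigma=s$. Then $s$ is rational, so the levels $A^{(a)}$
grade $A$ by a cyclic group. As $A$ is right noetherian, so is
$A^{(0)}$, and each $A^{(a)}$ is a finitely generated right
$A^{(0)}$-module. Let $a_1,\ldots,a_k\le0$ be the levels occurring in
$N'$. The matrix algebra $B:=(A^{(a_i-a_j)})_{ij}$ is right noetherian,
and $\bar K:=\bigoplus_iK'^{(a_i)}$ is a bounded complex of projective
left $B$-modules with finite-dimensional cohomology. For every $a$ we
have
$$
 K'^{(a)}\simeq\Bigl(\bigoplus_jA^{(a-a_j)}\Bigr)\otimes_B\bar K.
$$
The first factor has a resolution by finitely generated free right
$B$-modules, so $K'^{(a)}$ has finite-dimensional cohomology. This
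contradicts the existence of the above subspace.

Thus $\ell_\sigma$ is bounded below on $M$ for some $\sigma>s$, and this
is trivially true if $S=\emptyset$. For fixed $s'\in(s,\sigma)$ only
finitely many weights of $M$ satisfy $\ell_{s'}<0$. They have positive
degree and hence satisfy $\ell_s>0$. So (c) holds on an interval
$[s,s+\epsilon]$. Finally $U\neq\C$, since otherwise $K=K'$ would be
standard beyond $s$.
\end{pf}

\section{The moment polytope}\label{m}
The fact that multiplicities are nonnegative enters through the
following observation.

\begin{prop}\label{pos}
Let $L\supset T$ be a Levi subgroup, possibly $G$, and let $\Delta_L$ be
the product of the $1-x^{-\alpha}$ over its positive roots. Suppose that
$p\in\C[\Lambda]$, that $p/D_I$ is the character of a graded $L$-module,
and that $u:=\Delta_L\,p\,Q^I_\gamma\neq0$ for some rational $\gamma$.
Then $\varepsilon(g)=0$ for all $g\in\C[\Lambda]$ with $gu=0$.
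\end{prop}
\begin{pf}
The function $u':=\Delta_Lp/D_I$ grows at most polynomially. Let $d$ be
Weyl's dimension polynomial for $L$. By the character formula,
$d(\mu)u'(\mu,n)$ is a positive integer whenever $u'(\mu,n)\neq0$. By
Proposition~\ref{dec} with $\xi=\gamma$ there is an open ball $B$ around
$(\gamma,1)$ such that $u=u'$ on $NB$ for all large $N$. Choose a smooth
function $b\ge0$ with compact support in $B$ which equals $1$ on a
smaller ball $B'$ around $(\gamma,1)$, and put
$\psi_N(\mu,n):=d(\mu)\,b(\mu/N,n/N)$.

Assume that $gu=0$ and $\varepsilon(g)=1$. Then $u=(1-g)^ku$ for all
$k$. Since $\varepsilon(1-g)=0$, the transpose of $(1-g)^k$ is a
combination of translates of $k$-fold differences. It maps $\psi_N$ to a
function of size $O(N^{\deg d-k})$, supported in $NB$ for large $N$.
Taking $k$ large we get $\sum_\nu u(\nu)\psi_N(\nu)\to0$. All terms of
this sum are nonnegative, so $u$ vanishes on $NB'$ for large $N$. Thus
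$u$ is eventually zero on every line with direction $(\gamma,1)$.
Proposition~\ref{Q}(ii) implies $u=0$, a contradiction.
\end{pf}

Let $\mathcal S$ be the set of all $\mu/n$ with $\mu$ dominant, $n\ge1$
and $m(\mu,n)\neq0$.

\begin{prop}\label{equal}
If $Q'\neq0$ and $\eta=r$ in the situation of Section~\ref{w}, then
$\langle\lambda,\cdot\,\rangle\ge c$ on $\mathcal S$. In particular,
$\xi$ is not in the closed convex hull of $\mathcal S$.
\end{prop}
\begin{pf}
Take $f$ from Proposition~\ref{ineq} and the $p_i$ from
Proposition~\ref{fixed}. Some $p_iQ'$ is nonzero, and it is annihilated
by $1-f$. Since $\Delta_0=\Delta_L$, Proposition~\ref{pos} gives
$\varepsilon(f)=1$.

Suppose that $\xi'\in\mathcal S$ and $\langle\lambda,\xi'\rangle<c$.
Then $\Delta Q^J_{\xi'}$ is nonzero by Corollary~\ref{formula} and is
annihilated by $f$. Proposition~\ref{pos} with $L=G$ and $p=1$ gives
$\varepsilon(f)=0$, which is absurd. The last claim holds because
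$\langle\lambda,\xi\rangle=c-|\lambda|^2$.
\end{pf}

Choose finitely many rational affine hyperplanes in $\mathfrak a$,
including the root hyperplanes, such that each nonempty $[S]$ is an
intersection of closed half-spaces bounded by them. We call the
relatively open faces of this arrangement \emph{cells}. By definition
$Q^J_\xi$ depends only on the cell $C$ containing $\xi$, and we denote
it by $Q_C$. Let $\widehat C$ be the closed cone spanned by
$C\times\{1\}$. Its linear span has a basis of lattice vectors lying
over $C$. So Proposition~\ref{Q}(ii) shows that $\Delta Q_C$ is a
quasi-polynomial on the lattice points of this span. We arrive at the
main result.

\begin{prop}\label{main}
The set $\mathcal S$ consists of the rational points of a convex
rational polytope $\mathcal P$, which is a union of cells. For every
cell $C\subset\mathcal P$ the multiplicity $m$ agrees with the
quasi-polynomial $\Delta Q_C$ at all lattice points of the closed cone
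$\widehat C$, including the origin.
\end{prop}
\begin{pf}
Let $\mathcal P\subset[J]$ be the closed convex hull of $\mathcal S$,
and let $\xi\notin\mathcal S$ be dominant and rational. By
Corollary~\ref{formula} the quasi-polynomial $\Delta Q^J_\xi$ vanishes
on the positive multiples of $(\xi,1)$, and hence at the origin. But
$m(0,0)=1$. By Proposition~\ref{dec} some $\Delta F_\gamma$ is therefore
nonzero at the origin, which forces $Q'\neq0$ and $\eta=r$. Hence
$\xi\notin\mathcal P$ by Proposition~\ref{equal}. So $\mathcal S$ is the
set of rational points of $\mathcal P$.

If a cell $C$ meets $\mathcal S$, the quasi-polynomial $\Delta Q_C$ is
not identically zero on the span of $\widehat C$. By
Corollary~\ref{formula}, $\mathcal S$ is then dense in $C$. Thus
$\mathcal P$ is the closed convex hull of finitely many bounded cells,
that is, a rational polytope. Being the closure of its rational points,
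it is the union of the closures of these cells.

Now let $C\subset\mathcal P$ and let $\nu=n(\xi',1)\in\Lambda$ with
$n\ge0$ and rational $\xi'\in\overline C$. Choose a rational $\xi\in C$
so close to $\xi'$ that for each nonempty $S$ the point $\gamma\in[S]$
nearest to $\xi$ satisfies
$$
 \langle\gamma-\xi,\xi'-\gamma\rangle\le0.
$$
This is possible. If $\xi'\notin[S]$, the left hand side tends to a
negative number as $\xi\to\xi'$. If $\xi'\in[S]$, then $[S]$ agrees near
$\xi'$ with a cone with apex $\xi'$. So it contains $2\gamma-\xi'$, and
the inequality follows from the minimality of $\gamma$.

Consequently $\ell(\nu)\le0$ for all critical $\gamma$. Since
$\xi\in\mathcal P$, Propositions~\ref{ineq} and~\ref{equal} show that
every $\Delta F_\gamma$ is supported in strictly positive levels. So
(\ref{weyl}) and Proposition~\ref{dec} give $m(\nu)=(\Delta Q_C)(\nu)$.
\end{pf}

We finally specialize to $\mu=0$. In the quantum case $A^G$ stands for
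the $U_q(\mathfrak g)$-invariants.

\begin{cor}\label{inv}
If $A^G\neq\C$, then $n\mapsto\dim A^G_n$ is a quasi-polynomial for all
$n\ge0$. Equivalently, the Hilbert series of $A^G$ is a rational
function of negative degree whose poles are roots of unity.
\end{cor}

This yields degree bounds in the usual way. If $A^G\neq\C$ is free of
finite rank over a graded subalgebra with Hilbert series $1/b(t)$, where
$b$ is a polynomial, then every element of a homogeneous basis has
degree less than $\deg b$.

Suppose now that $G$ itself acts and that $A$ is a finite module over
its centre $Z$, as in the example of the introduction. Then $A^G$ is
finite over the finitely generated algebra $Z^G$. Its shifts define
coherent sheaves $\mathcal O(n)$ on $X:=\mathrm{Proj}\,Z^G$, and their
Euler characteristics are the values of the Hilbert quasi-polynomial of
$A^G$ [BH, Theorem~4.4.3]. So Corollary~\ref{inv} takes the familiar
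form:

\begin{cor}
If $A$ is finite over its centre and $A^G\neq\C$, then
$$
 \dim A_n^G=\sum_i(-1)^i\dim H^i(X,\mathcal O(n))\qquad
 \mbox{for all }n\ge0.
$$
\end{cor}

\end{document}
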